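\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{Area-minimising metrics on surfaces have no conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed surface without conjugate points, no conformal change of metric can lower the area without shortening some free homotopy class. We prove the converse, and use the same argument to determine which strictly convex Riemannian discs are minimal fillings among discs. We also show that the area-minimising metrics in a conformal class, singular ones included, form a contractible space whose smooth points are exactly the metrics without conjugate points.
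\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least two. For a Riemannian metric $g$ on $S$, let $\ell_g$ denote its marked length spectrum, which assigns to each free homotopy class the length of a shortest representative. Many theorems about surfaces assert that a given metric cannot lose area unless some curve becomes shorter. This is the content of Katok's conformal method \cite{Katok}, of the area inequalities of Croke and Dairbekov \cite{CD} and of Cossarini and Sabourau \cite{CS}, and of Ivanov's theorem \cite{Ivanov} on Gromov's \emph{minimal fillings} \cite{Gromov}. In all of these results, every geodesic of the reference metric is minimising in the universal cover.

\medskip
In this paper we determine which smooth metrics have this extremal property. If there are conjugate points, then an open set of directions is avoided by all shortest closed curves. A Finsler metric can be shrunk in those directions alone. A conformal change of a Riemannian metric, however, affects all directions at a point equally, and nothing obvious prevents shortest curves from passing through every point. We show that area can nevertheless always be saved.

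\begin{theorem}\label{thm:closed}
For a smooth metric $g$ on $S$, the following are equivalent.
\begin{enumerate}
\item The metric $g$ has no conjugate points.
\item Every smooth metric $g'$ conformal to $g$ with $\ell_{g'}\geq \ell_g$ satisfies $\Area(g')\geq\Area(g)$.
\item Statement (2) holds for all $g'$ in some $C^\infty$ neighbourhood of $g$.
\end{enumerate}
\end{theorem}

That (1) implies (2) is Katok's argument. The new part is that (3) implies (1). For surfaces with boundary we obtain the converse of Ivanov's theorem.

\begin{theorem}\label{thm:filling}
Let $(M,g)$ be a compact connected smooth Riemannian surface with boundary. If some geodesic in the interior of $M$ has conjugate points, then there are smooth metrics conformal to $g$, arbitrarily close to $g$ and equal to it near $\partial M$, which have smaller area and do not decrease the distance between any two points of $\partial M$.

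Consequently, a Riemannian disc with strictly convex boundary has least area among the Riemannian discs with no smaller boundary distances if and only if all of its geodesics are shortest paths.
\end{theorem}

Both theorems come from one local statement.

\begin{prop}\label{prop:local}
Let $(U,g)$ be a smooth Riemannian surface without boundary, not necessarily complete, in which some geodesic has conjugate points. Then there are a function $f\in C_c^\infty(U)$ and a neighbourhood $\U$ of $g$ such that
\[
 \int_U f\,dA_g<0 \qquad\text{and}\qquad \int_\gamma f\,ds_{g'}\geq 0
\]
whenever $g'\in\U$ and $\gamma$ is a closed or properly immersed $g'$-geodesic without conjugate points.
\end{prop}

The closest earlier work concerns invariant measures of the geodesic flow that project to the area measure. Han \cite{Han} proves that on an ergodic surface the Liouville measure is the only one. Building on his construction, Liu and Ures \cite{LU} find a first integral and an invariant non-vertical vector field outside the support of any such measure that is invariant under reversal. Their aim is the closing lemma, but their Lemmas 2.1, 2.2 and 3.1, combined with a separation argument like Bavard's \cite{Bavard}, give another route to Theorem~\ref{thm:closed}. Our proof does not use these results. It writes down $f$ explicitly in Fermi coordinates, in the tradition of Klingenberg and Takens \cite{KT}, and needs the metric to be smooth only near one geodesic segment.

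\smallskip
This locality matters because solutions of least area problems are often singular. Fix a conformal structure on $S$, prescribe a lower bound for the length of each free homotopy class, and minimise area. Let $\E$ be the set of non-zero metrics obtained in this way, with the $L^2$ topology on conformal factors (see Definition~\ref{def:extremal}). A constant lower bound gives the conformal isosystolic problem, which is also Zwiebach's minimal area problem \cite{Bavard,Zwiebach}. Solutions of problems of this kind can have regions of positive curvature \cite{Calabi,HZ}. We show that such a region never focuses geodesics.

\begin{theorem}\label{thm:extremal}
A metric in $\E$ has no conjugate points in any open set on which it is smooth and positive. The smooth positive elements of $\E$ are exactly the metrics without conjugate points in the conformal class. The space $\E$ is contractible.
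\end{theorem}

It is an open question whether the smooth metrics without conjugate points on $S$, or those with Anosov geodesic flow, form a connected set; see \cite{JR,GR} for partial results. Since the hyperbolic metrics form a connected set, Theorem~\ref{thm:extremal} joins any two of them by a path of metrics that have no conjugate points wherever they are smooth. We do not prove that the path can be chosen to consist of smooth metrics, so this falls short of answering the question as it is usually posed.

\subsection{Background}
Spaces of smooth metrics carry the topology of $C^\infty$ convergence on compact sets. When we speak of conjugate points on a closed geodesic, we parametrise it by all of $\R$.

Let $\sigma$ be a unit speed geodesic, and let $K$ be the curvature along it. Choose solutions $J_1,J_2$ of $J''+KJ=0$ with $J_1J_2'-J_2J_1'=1$. The plane curve $\mathbf J=(J_1,J_2)$ avoids the origin, and its argument is strictly increasing. Two parameters are conjugate exactly when their arguments differ by a non-zero multiple of $\pi$. So a geodesic defined on an open interval has conjugate points if and only if the argument increases by more than $\pi$ on some compact subinterval. For maximal geodesics, this is an open condition on the initial direction and the metric.

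A shortest path has no pair of conjugate points in its interior. A shortest curve in a non-trivial free homotopy class on $S$ has none at all. Indeed, it is two-sided and its second variation is non-negative, so the first periodic eigenfunction $y>0$ of the Jacobi operator satisfies $y''+Ky\leq0$. Sturm comparison with $y$ shows that a non-zero Jacobi field vanishes at most once.

\section{Crossing a geodesic}

Throughout this section and the next, $(U,g)$ is as in Proposition~\ref{prop:local}. Choose a unit speed geodesic $\sigma:[0,L]\to U$ with a pair of conjugate parameters in $(0,L)$. It is allowed to intersect itself. Let $\nu$ be a unit normal along $\sigma$. For small $r_1>0$, the map
\[
 \Phi:R=(0,L)\times(-r_1,r_1)\to U,\qquad \Phi(s,r)=\exp_{\sigma(s)}(r\nu(s)),
\]
is a local diffeomorphism, and $\Phi^*g=E^2ds^2+dr^2$, where
\begin{equation}\label{eq:fermi}
 E(s,0)=1,\qquad E_r(s,0)=0,\qquad E_{rr}(s,0)=-K(s).
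\end{equation}

The conjugate points give us the following function.

\begin{lem}\label{lem:phi}
There is $\varphi\in C_c^\infty(0,L)$ such that
\[
 \varphi''+K\varphi\geq0\qquad\text{and}\qquad\int_0^L K\varphi\,ds=1.
\]
\end{lem}

\begin{proof}
The argument of $\mathbf J$ increases by more than $\pi$ on $(0,L)$. So there are three parameters $s_1,s_2,s_3\in(0,L)$ such that the origin is interior to the triangle with vertices $\mathbf J(s_i)$. Let $q_i\geq0$ be a smooth function of integral one supported near $s_i$. If the supports are small enough, the origin is still interior to the triangle with vertices $\int q_i\mathbf J\,ds$. Hence some convex combination $q$ of the $q_i$ satisfies $\int q\mathbf J\,ds=0$. Set
\[
 \varphi(s)=\int_0^s\bigl(J_1(u)J_2(s)-J_2(u)J_1(s)\bigr)q(u)\,du.
\]
Then $\varphi''+K\varphi=q\geq0$, and $\varphi$ vanishes near both ends of the interval. Integrating the equation gives $\int K\varphi=\int q=1$.
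\end{proof}

Our perturbation will approximate the distribution $\varphi(s)\delta''(r)$. By \eqref{eq:fermi}, its integral against the area form is $-\int K\varphi=-1$. The next lemma computes its integral along a transverse geodesic, and shows that this is non-negative.

\begin{lem}\label{lem:crossing}
Let $r\mapsto(s(r),r)$ describe a geodesic of $\Phi^*g$ crossing $\{r=0\}$ at $s_0$ with angle $\theta\in(0,\pi)$, and let $w(r)\,dr$ be its length element. Then
\[
 \frac{d^2}{dr^2}\Big|_{r=0}\varphi(s(r))\,w(r)=(\varphi''+K\varphi)(s_0)\,\frac{\cos^2\theta}{\sin^3\theta}.
\]
\end{lem}

\begin{proof}
Dots denote derivatives with respect to arclength, with $\dot r>0$, and primes on $s$ and $w$ denote derivatives with respect to $r$. By \eqref{eq:fermi}, all Christoffel symbols vanish on $\{r=0\}$. So $\ddot s=\ddot r=0$ at the crossing, and
\[
 s'(0)=\cot\theta,\qquad s''(0)=0.
\]
The geodesic equation for $r$ is $\ddot r=EE_r\dot s^2$. Since $E^2\dot s^2=1-\dot r^2$, it can be written as
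\[
 \frac{d}{dr}\,\dot r^2=2\,\frac{E_r}{E}\,(1-\dot r^2).
\]
On $\{r=0\}$ we have $E_r=E_{rs}=0$ and $E_{rr}=-K$. Therefore
\[
 \dot r^2=\sin^2\theta-K(s_0)\cos^2\theta\cdot r^2+O(r^3).
\]
As $w=1/\dot r$, this gives
\[
 w(0)=\frac1{\sin\theta},\qquad w'(0)=0,\qquad w''(0)=K(s_0)\frac{\cos^2\theta}{\sin^3\theta}.
\]
The second derivative we want is $\varphi''(s_0)\cot^2\theta\,w(0)+\varphi(s_0)\,w''(0)$, which is the stated expression.
\end{proof}

\section{The perturbation}

We have no control over geodesics that are nearly tangent to $\sigma$. These, however, have conjugate points, so Proposition~\ref{prop:local} asks nothing of them.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We first work on $R$. Let $I\subset(0,L)$ be a compact interval containing $\supp\varphi$. By the \emph{slope} of a tangent direction we mean $|dr(v)|$, where $v$ is the $\Phi^*g$-unit vector in that direction.

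The geodesic $\{r=0\}$ has conjugate points in $R$, and this is an open condition. So there is $\alpha\in(0,\min\{1,r_1\})$ with the following property.
\begin{itemize}
\item[(a)] Every maximal geodesic of $R$ passing through a point of $I\times[-\alpha,\alpha]$ with slope at most $\alpha$ has conjugate points.
\end{itemize}
Since $\dot s$ and $\ddot r$ are bounded on compact subsets of $R$, we can next choose $r_0\in(0,\alpha)$ and a compact set $Q\subset R$ for which the following holds.
\begin{itemize}
\item[(b)] Every direction of slope at least $\alpha$ at a point of $I\times[-r_0,r_0]$ is tangent to a geodesic arc which lies in $Q$, is a graph over $r\in[-r_0,r_0]$, and has slope at least $\alpha/2$ throughout.
\end{itemize}
Call these arcs \emph{crossings}. They are parametrised by a compact set of directions, so they form a compact family in the $C^\infty$ topology. Each has length at least $2r_0$.

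Choose $\chi\in C_c^\infty(R)$ with $\chi\geq0$ and $\chi=1$ on $Q$, and choose $\eta>0$ with $\eta\int_R\chi\,dA<1$. Let $\beta\geq0$ be a smooth function of integral one supported in $(-1,1)$. For $0<\delta<r_0$ put $\beta_\delta(r)=\delta^{-1}\beta(r/\delta)$ and
\[
 F(s,r)=\varphi(s)\,\beta_\delta''(r)+\eta\,\chi(s,r).
\]
Integrating by parts twice in $r$, and using \eqref{eq:fermi} and Lemma~\ref{lem:phi}, we find that
\[
 \int_R F\,dA=\iint\varphi\,\beta_\delta\,E_{rr}\,dr\,ds+\eta\int_R\chi\,dA\ \longrightarrow\ -1+\eta\int_R\chi\,dA<0
\]
as $\delta\to0$. In the same way, the integral of $F$ over a crossing is at least
\[
 \int\beta_\delta(r)\,\frac{d^2}{dr^2}\bigl(\varphi(s(r))\,w(r)\bigr)\,dr+2\eta r_0.
\]
The first term converges uniformly over all crossings, and its limit is non-negative by Lemmas~\ref{lem:phi} and~\ref{lem:crossing}. We now fix $\delta$ so small that $\int_RF\,dA<0$ and the integral of $F$ over every crossing is at least $\eta r_0$.

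The sets of directions in (a) and (b) are compact. So $g$ has a neighbourhood $\U$ such that, for every $g'\in\U$, statement (a) holds for the geodesics of $\Phi^*g'$, and every direction in (b) is tangent to a $\Phi^*g'$-geodesic graph over $[-r_0,r_0]$ along which $F$ has positive integral.

Let $c$ be a maximal $\Phi^*g'$-geodesic in $R$ without conjugate points, and suppose that $F(c(\tau))<0$. Then $c(\tau)\in I\times(-\delta,\delta)$, and by (a) the slope there exceeds $\alpha$. So the component of $c^{-1}\{|r|<r_0\}$ containing $\tau$ parametrises the interior of one of these graphs. Thus the negative part of $F$ along $c$ is carried by pairwise disjoint parameter intervals, on each of which $F$ has positive integral.

Finally, we return to $U$ and define
\[
 f(x)=\sum_{p\in\Phi^{-1}(x)}F(p).
\]
Since $\Phi$ is a local isometry and $F$ has compact support, $f$ is smooth and compactly supported, and $\int_Uf\,dA_g=\int_RF\,dA<0$. Let $\gamma$ be as in the proposition, with domain a circle or an open interval, and consider the $1$-manifold
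\[
 \Gamma=\{(\tau,p)\mid\gamma(\tau)=\Phi(p)\}.
\]
Its components parametrise maximal $\Phi^*g'$-geodesics of $R$ without conjugate points, and the part of $\Gamma$ over $\supp F$ is compact. By the previous paragraph,
\[
 \int_\gamma f\,ds_{g'}=\int_\Gamma F\,ds_{\Phi^*g'}\geq0.\qedhere
\]
\end{proof}

\section{Closed surfaces and fillings}

Proposition~\ref{prop:local} is a statement about first variations. Since it holds for a whole neighbourhood of metrics, we can integrate it.

\begin{lem}\label{lem:monotone}
Let $M$ be either $S$ or a compact connected surface with boundary. Let $U$ be an open subset of its interior, with a smooth metric that has conjugate points, and let $f$ and $\U$ be as in Proposition~\ref{prop:local}. Suppose that $g_0$ is a smooth metric on $M$ such that $g_t=e^{2tf}g_0$ restricts to an element of $\U$ for all $t\in[0,t_0]$.

If $M=S$, then $\ell_{g_t}$ is non-decreasing on $[0,t_0]$. If $M$ has boundary, then so is $d_{g_t}(x,y)$ for all $x,y\in\partial M$.
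\end{lem}

\begin{proof}
Let $m(t)$ be the $g_t$-length of a fixed non-trivial free homotopy class, or the $g_t$-distance between two fixed boundary points. It is a Lipschitz function of $t$. Suppose that it is differentiable at $t\in(0,t_0)$, and let $\gamma$ be a curve realising $m(t)$. The $g_\tau$-length of $\gamma$ is at least $m(\tau)$, with equality at $\tau=t$. So
\[
 m'(t)=\int_\gamma f\,ds_{g_t}.
\]
Each component of $\gamma^{-1}(U)$ parametrises a closed or properly immersed geodesic of $U$, and this geodesic has no conjugate points because $\gamma$ is shortest. Hence $m'(t)\geq0$.
\end{proof}

For the opposite direction we recall Katok's argument \cite{Katok}, in the form that we will need again below.

\begin{lem}\label{lem:katok}
Let $g$ be a smooth metric without conjugate points on $S$. If $\rho$ is a positive continuous function with $\ell_{\rho^2g}\geq\ell_g$, then
\[
 \int_S\rho\,dA_g\geq\Area(g),\qquad\text{and hence}\qquad\Area(\rho^2g)\geq\Area(g).
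\]
\end{lem}

\begin{proof}
All geodesics of the universal cover $\tilde S$ are minimising. Fix a hyperbolic metric on $S$. Below, $C$ denotes constants depending only on this metric and on $g$.

Consider a $g$-geodesic segment of length $T$ from $p$ to $p'$ in $\tilde S$. By the specification property of the hyperbolic geodesic flow \cite{Bowen}, the hyperbolic segment from $p$ to $p'$ is shadowed by a closed geodesic whose period differs from its length by a bounded amount. That is, there is a non-trivial deck transformation $a$ whose hyperbolic axis passes within distance $C$ of $p$, and for which $d_g(ap,p')\leq C$. A shortest closed $g$-geodesic in the class of $a$ lifts to an $a$-invariant minimising line. By Morse's theorem \cite{Morse}, this line is at Hausdorff distance at most $C$ from the hyperbolic axis. Hence
\[
 \ell_g(a)\geq d_g(p,ap)-C\geq T-C.
\]
The class of $a$ is represented by our segment followed by a path of $g$-length at most $C$. So the hypothesis gives
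\[
 \int_0^T\rho(\gamma_v(t))\,dt\geq T-C-C\max\rho
\]
for the geodesic $\gamma_v$ determined by any unit vector $v$. We average over $v$ with respect to the Liouville measure, which is invariant under the flow, divide by $T$, and let $T\to\infty$. This proves the first inequality. The second follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Lemma~\ref{lem:katok} shows that (1) implies (2), and clearly (2) implies (3). Suppose that $g$ has conjugate points, and apply Proposition~\ref{prop:local} with $U=S$. For small $t>0$, the metric $g_t=e^{2tf}g$ satisfies $\ell_{g_t}\geq\ell_g$ by Lemma~\ref{lem:monotone}. On the other hand,
\[
 \frac{d}{dt}\Big|_{t=0}\Area(g_t)=2\int_Sf\,dA_g<0.
\]
So (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
The first statement is proved in the same way, with $U$ the interior of $M$.

Now let $M$ be a disc with strictly convex boundary. Ivanov's theorem \cite{Ivanov} says that a Riemannian disc whose geodesics are all shortest paths has least area among the Riemannian discs with no smaller boundary distances. Conversely, suppose that $M$ has least area. By the first statement, its interior has no conjugate points. Let $M_\epsilon$ be the complement of the open $\epsilon$-neighbourhood of $\partial M$. For small $\epsilon$, this is a simply connected surface with strictly convex boundary and no conjugate points. In such a surface any two points are joined by exactly one geodesic \cite[Section 3.8]{PSU}.

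By strict convexity, a geodesic segment between interior points of $M$ stays in the interior, and so does a shortest path between them. Both lie in some $M_\epsilon$, so they coincide. Segments with an endpoint on $\partial M$ are then shortest by continuity.
\end{proof}

\section{Projection onto extremal metrics}

We now allow singular metrics. Fix a conformal structure on $S$, and let $h$ be its hyperbolic metric. We identify a non-negative function $\rho\in L^2(S,dA_h)$ with the metric $\rho^2h$, which has area $\|\rho\|^2$. For positive continuous $\rho$ we write $\ell_\rho$ for $\ell_{\rho^2h}$.

\begin{defi}\label{def:extremal}
Let $\lambda$ be a non-negative function on the set of non-trivial free homotopy classes. Let $\K(\lambda)$ be the closure in $L^2$ of the set of positive continuous functions $\rho$ with $\ell_\rho\geq\lambda$. If $\K(\lambda)$ is non-empty, we let $\rho_\lambda$ be its element of least norm, and call it the \emph{extremal metric} of $\lambda$. We let $\E\subset L^2$ be the set of all non-zero extremal metrics.
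\end{defi}

Since $\ell_\rho$ is an infimum of linear functions of $\rho$, the set $\K(\lambda)$ is convex. So $\rho_\lambda$ exists and is unique, and
\begin{equation}\label{eq:convex}
 \|\rho-\rho_\lambda\|^2\leq\|\rho\|^2-\|\rho_\lambda\|^2\qquad\text{for all }\rho\in\K(\lambda).
\end{equation}
For a positive continuous function $\rho$, we define $\pi(\rho)$ to be the extremal metric of $\lambda=\ell_\rho$.

\begin{lem}\label{lem:projection}
The map $\pi$ takes values in $\E$, and is continuous from the uniform topology to the $L^2$ topology. It fixes every smooth metric without conjugate points.
\end{lem}

\begin{proof}
If $\rho$ is smooth and has no conjugate points, then it has least norm in $\K(\ell_\rho)$ by Lemma~\ref{lem:katok}. So $\pi(\rho)=\rho$. In particular, $\pi(1)=1$.

Suppose that $k^{-1}\leq\rho'/\rho\leq k$. Then $k\pi(\rho)\in\K(\ell_{\rho'})$, and so $\|\pi(\rho')\|\leq k\|\pi(\rho)\|$. Taking $\rho'=1$ shows that $\pi(\rho)\neq0$. We also have $k\pi(\rho')\in\K(\ell_\rho)$, so \eqref{eq:convex} gives
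\[
 \|k\pi(\rho')-\pi(\rho)\|^2\leq(k^4-1)\|\pi(\rho)\|^2.
\]
Letting $k\to1$ proves continuity.
\end{proof}

To apply the previous sections to a singular metric, we smooth it by averaging over small diffeomorphisms.

\begin{lem}\label{lem:smoothing}
There are a constant $C$ and maps $A_\epsilon$, for $0<\epsilon\leq1$, which send non-zero non-negative $L^2$ functions to positive smooth functions and have the following properties.
\begin{enumerate}
\item The map $(\epsilon,\rho)\mapsto A_\epsilon\rho$ is continuous into $C^0(S)$.
\item We have $\|A_\epsilon\rho\|\leq(1+C\epsilon)\|\rho\|$.
\item If $\rho\in\K(\lambda)$, then $\ell_{A_\epsilon\rho}\geq\lambda$.
\item As $\epsilon\to0$, we have $A_\epsilon\rho\to\rho$ in $L^2$, and in $C^\infty$ on compact subsets of any open set where $\rho$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
Choose vector fields $Y_1,\dots,Y_n$ spanning every tangent space, and set $\psi_z(x)=\exp_x(\sum z_iY_i(x))$ for $z\in\R^n$, using the metric $h$. After scaling the $Y_i$, the following hold for $|z|\leq1$ and some $c>0$. Each $\psi_z$ is a $(1+c|z|)$-bi-Lipschitz diffeomorphism isotopic to the identity, and $z\mapsto\psi_z(x)$ is a submersion for each $x$. Let $b\geq0$ be a smooth function of integral one supported in the open unit ball of $\R^n$, and put
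\[
 A_\epsilon\rho=(1+c\epsilon)\int\rho\circ\psi_{\epsilon z}\;b(z)\,dz+\epsilon\|\rho\|.
\]
By the submersion property, the integral operator has a smooth kernel that depends smoothly on $\epsilon>0$. This gives smoothness and (1). The Lipschitz bound gives (2), and (4) is the usual property of mollifiers.

If $\rho$ is positive and continuous with $\ell_\rho\geq\lambda$, then every homotopically non-trivial closed curve $\gamma$ satisfies
\[
 (1+c\epsilon)\int_\gamma\rho\circ\psi_{\epsilon z}\,ds_h\geq\int_{\psi_{\epsilon z}\circ\gamma}\rho\,ds_h\geq\lambda([\gamma]).
\]
Averaging over $z$ proves (3) for such $\rho$. By (1), it extends to their $L^2$ limits.
\end{proof}

We can now prove the first two assertions of Theorem~\ref{thm:extremal}.

\begin{prop}
If $\rho\in\E$ is smooth and positive on an open set $U$, then no geodesic of $(U,\rho^2h)$ has conjugate points. A smooth positive function on $S$ lies in $\E$ if and only if the corresponding metric has no conjugate points.
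\end{prop}

\begin{proof}
Write $\rho=\rho_\lambda$, and suppose that $(U,\rho^2h)$ has conjugate points. Let $f$ and $\U$ be given by Proposition~\ref{prop:local}. By Lemma~\ref{lem:smoothing}(4), there are $t_0,\epsilon_0>0$ such that $(e^{tf}A_\epsilon\rho)^2h$ restricts to an element of $\U$ whenever $0\leq t\leq t_0$ and $0<\epsilon\leq\epsilon_0$. Lemmas~\ref{lem:monotone} and~\ref{lem:smoothing}(3) then give
\[
 \ell_{e^{tf}A_\epsilon\rho}\geq\ell_{A_\epsilon\rho}\geq\lambda.
\]
Letting $\epsilon\to0$, we see that $e^{tf}\rho\in\K(\lambda)$. But $\int f\rho^2\,dA_h<0$, so $\|e^{tf}\rho\|<\|\rho\|$ for small $t>0$. This contradicts the definition of $\rho_\lambda$.

The second statement follows from the case $U=S$ and Lemma~\ref{lem:projection}.
\end{proof}

\section{Contractibility}

It remains to prove the last assertion of Theorem~\ref{thm:extremal}.

\begin{prop}
The space $\E$ is contractible.
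\end{prop}

\begin{proof}
Define $H:\E\times[0,1]\to\E$ by $H(\rho,0)=\rho$ and
\[
 H(\rho,\epsilon)=\pi(A_\epsilon\rho)\qquad\text{for }\epsilon>0.
\]
It is continuous for $\epsilon>0$ by Lemmas~\ref{lem:projection} and~\ref{lem:smoothing}(1). Let $\rho=\rho_\lambda$. By Lemma~\ref{lem:smoothing}(3), we have $\K(\ell_{A_\epsilon\rho})\subset\K(\lambda)$. So $H(\rho,\epsilon)$ lies in $\K(\lambda)$, and its norm is at most $\|A_\epsilon\rho\|$. Now \eqref{eq:convex} and Lemma~\ref{lem:smoothing}(2) give
\[
 \|H(\rho,\epsilon)-\rho\|^2\leq\bigl((1+C\epsilon)^2-1\bigr)\|\rho\|^2.
\]
The constant does not depend on $\rho$, so $H$ is also continuous along $\epsilon=0$. We follow $H$ by the homotopy
\[
 (\rho,t)\mapsto\pi\bigl((1-t)A_1\rho+t\bigr),\qquad0\leq t\leq1,
\]
which is continuous by the same two lemmas. It ends at the constant map with value $\pi(1)=1$, the hyperbolic metric.
\end{proof}

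\begin{rem}
The same estimate holds with $A_\epsilon\rho$ in place of $H(\rho,\epsilon)$. Since $A_\epsilon$ sends bounded sets to precompact ones, the metrics of unit area in $\E$ form a precompact subset of $L^2$.
\end{rem}

The contraction above may pass through singular metrics even when it starts at a smooth one. To deduce connectedness in the smooth category, one would have to approximate it by smooth metrics without creating conjugate points. We do not know how to do this even for a single metric.

\begin{ques}
Is every element of $\E$ an $L^2$ limit of smooth metrics without conjugate points?
\end{ques}

\end{document}
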